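# Bryant's correspondence in principal bundles from one formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teleman extended the Weierstrass and Bryant representations to a correspondence between null holomorphic curves in a principal bundle and conformal immersions with prescribed mean curvature vector in its base. We give a one-page proof of the full theorem. Along an arbitrary smooth lift of the surface, we split a Maurer–Cartan form into a real form and a form of type (1,0). Every assertion of the theorem, in both directions, is read off from this splitting. The only result quoted is Frobenius' theorem for flat connections.

## 1. The theorem

Let $H$ be a real Lie group, not necessarily connected, with Lie algebra $\mathfrak h$. Let $\pi:P\to M$ be a principal $H$-bundle, and let $A$ be a connection with connection form $\theta$. Let $\alpha$ be an $\mathfrak h$-valued tensorial 1-form of type Ad on $P$. We assume that $\alpha$ is *admissible*, meaning that it induces an isomorphism $TM\to\operatorname{Ad}P$. We use it to identify
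$$TM=\operatorname{Ad}P .$$
Each tangent space of $M$ thus carries a Lie bracket $[\cdot,\cdot]$.

For Lie algebra valued 1-forms put
$$[\mu\wedge\nu](X,X')=[\mu X,\nu X']-[\mu X',\nu X],\qquad F(\mu)=d\mu+\tfrac12[\mu\wedge\mu].$$
The hypothesis on $(\alpha,A)$ is Zentner's system [Z]:
$$d\alpha+[\theta\wedge\alpha]=0,\qquad F(\theta)=\tfrac12[\alpha\wedge\alpha].\tag{Z}$$

The form $\eta=\theta-i\alpha$ maps each tangent space of $P$ isomorphically onto $\mathfrak h^{\mathbb C}$. The almost complex structure $J_P$ of $P$ is given by $\theta\circ J_P=\alpha$ and $\alpha\circ J_P=-\theta$, that is, by $\eta\circ J_P=i\eta$. So a map $f$ from a Riemann surface to $P$ is holomorphic exactly when $f^*\eta$ has type (1,0). (The system (Z) is equivalent to the integrability of $J_P$ [Z], but we do not use this.)

Let $g$ be a non-degenerate $\operatorname{Ad}_H$-invariant symmetric bilinear form on $\mathfrak h$, of any signature, extended complex bilinearly to $\mathfrak h^{\mathbb C}$. It induces a pseudo-Riemannian metric $g_M$ on $M$ and two symmetric forms on $P$:
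$$\omega(X,X)=g(\eta X,\eta X),\qquad g_P(X,X)=g(\eta X,\overline{\eta X}).$$
In [T], the objects $J_P,g_M,g_P,\omega$ are written $J_A^\alpha,\ g_M^\alpha,\ \mathfrak g_A^\alpha,\ \omega_A^{\alpha,g}$.

A map into $M$ or $P$ is *space-like* if it pulls $g_M$ or $g_P$ back to a positive definite form. Such a map is automatically an immersion. A map $f$ into $P$ is *isotropic* if $f^*\omega=0$. For a space-like map $\varphi$ from a Riemann surface to $M$, let $\mathrm{vol}_\varphi$ be the induced area form. Let $\vec H_\varphi$ be its mean curvature vector, which is half the trace of the second fundamental form.

We identify a local lift $f$ of $\varphi$ with the local section $(\mathrm{id},f)$ of $\varphi^*P$.

**Theorem** (Teleman [T, Theorem 4.1]). *Assume (Z), and let $(Y,J)$ be a Riemann surface.*

1. *If $f:Y\to P$ is a space-like isotropic holomorphic immersion, then $\varphi=\pi\circ f$ is a space-like conformal immersion and*
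$$\vec H_\varphi\,\mathrm{vol}_\varphi=\varphi^*[\cdot,\cdot].\tag{H}$$
*Equivalently, $\vec H_\varphi=[\varphi_*e,\varphi_*Je]$ for every unit tangent vector $e$.*

2. *Conversely, let $\varphi:Y\to M$ be a space-like conformal immersion satisfying (H). The sheaf of local holomorphic lifts of $\varphi$ is the sheaf of parallel sections of a flat connection $B_\varphi$ on $\varphi^*P$. All these lifts are space-like isotropic immersions. If $Y$ is simply connected, $\varphi$ has a global holomorphic lift, unique up to right translation by an element of $H$.*

## 2. Earlier work and what is new

The case $H=\mathbb R^n$ is the Weierstrass representation of minimal surfaces. Bryant [Br] treated $\mathrm{SL}(2,\mathbb C)\to\mathbb H^3$, and the de Sitter version is in [AA, Fu]. Kokubu, Takahashi, Umehara and Yamada [KTUY] gave a representation formula for surfaces with holomorphic right Gauss map in the non-compact duals of compact semisimple groups. Pirola [P, §1.1] attached a flat $H$-bundle to maps into $G/H$ that have local holomorphic lifts. Bayard [Ba, Proposition 10.1] characterised holomorphy of the right Gauss map by the flatness of a connection. For compact $H$, Zentner [Z] identified the Levi-Civita connection of $g_M$ and related conformality of the projected curve to a quadric.

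To my knowledge, the only previous proof of the full theorem is Teleman's. It treats the two directions by different arguments. The connection $B_\varphi$ is his, and he computes its curvature to prove part 2.

What is new here is the derivation of the whole theorem from the splitting $(*)$ below, which holds for every smooth lift of every smooth map. The proof changes as follows.

| Step in [T] | Here |
|---|---|
| The identities $[f^*\alpha\wedge f^*\alpha]=[f^*\theta\wedge f^*\theta]$ and $d(f^*\theta)=0$ (Proposition 4.4) | Not needed |
| The separate computation proving (H) in part 1 | Not needed |
| Component equations and a Gram matrix for holomorphy, isotropy and positivity (Remarks 3.7–3.9) | The type and the square of $(*)$ |
| The mean curvature formula, proved with a specially chosen orthonormal frame (Proposition 4.5) | One differentiation of $g(u,u)=0$ |
| The curvature of $B_\varphi$, used for part 2 only | Substitution of $(*)$ into $F(\eta)=0$, used for both parts |

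No lemma of [T] or [Z] is used, and no complex Lie group or homogeneous model is needed. Two devices are classical. Adding a (1,0)-form to make a connection real is the construction of the Chern connection. Differentiating the conformality relation is the usual way to see that the Laplacian of a conformal immersion is normal.

The same computation also gives a lifting criterion that needs no metric, no immersion hypothesis and no integrability (Section 4).

## 3. Proof

We quote one standard fact [KN, Chapter II, §9].

> **Frobenius' theorem.** A principal connection has zero curvature if and only if it has a parallel section near every point. In that case it has a global parallel section if the base is simply connected. Two parallel sections over a connected base differ by a constant right translation.

### The meaning of (Z)

Expanding $F(\theta-i\alpha)$ gives
$$F(\eta)=\big(F(\theta)-\tfrac12[\alpha\wedge\alpha]\big)-i\big(d\alpha+[\theta\wedge\alpha]\big).\tag{1}$$
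So (Z) is the Maurer–Cartan equation $F(\eta)=0$.

Let $\nabla$ be the connection induced by $A$ on $TM=\operatorname{Ad}P$. It preserves $g_M$ because $g$ is Ad-invariant. Its torsion is the covariant exterior derivative of the identity map of $TM$, which on $P$ is $d\alpha+[\theta\wedge\alpha]=0$. Hence $\nabla$ is the Levi-Civita connection.

### The splitting

Let $\varphi:Y\to M$ be any smooth map. The 1-form $d\varphi\circ J$ takes values in $\varphi^*TM=\operatorname{Ad}(\varphi^*P)$, so
$$B_\varphi=\varphi^*A+d\varphi\circ J$$
is a connection on $\varphi^*P$.

Take a holomorphic coordinate $z=x+iy$ and any smooth local lift $f$ of $\varphi$. The lift trivialises $\varphi^*TM$ with fibre $\mathfrak h$. In this trivialisation the metric is $g$, and
$$d\varphi=f^*\alpha,\qquad \nabla=d+[f^*\theta,\cdot\,].$$
The connection $B_\varphi$ is represented by the real (that is, $\mathfrak h$-valued) form $\beta=f^*\theta+d\varphi\circ J$.

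Put $u=\varphi_x-i\varphi_y$. Then $u\,dz=d\varphi-i\,d\varphi\circ J$, and therefore
$$\boxed{\,f^*\eta=\beta-i\,u\,dz\,}\tag{$*$}$$
We read this formula in three ways.

**(a) Its type.** The lift $f$ is holomorphic if and only if $f^*\eta$ has type (1,0). By $(*)$, this means that $\beta$ has type (1,0). A real form has type (1,0) only if it vanishes. Hence *$f$ is holomorphic if and only if $\beta=0$, that is, if and only if $f$ is $B_\varphi$-parallel.*

**(b) Its square.** We have
$$g(u,u)=g(\varphi_x,\varphi_x)-g(\varphi_y,\varphi_y)-2i\,g(\varphi_x,\varphi_y),\qquad g(u,\bar u)=g(\varphi_x,\varphi_x)+g(\varphi_y,\varphi_y).$$
So $\varphi$ is a space-like conformal immersion exactly when $g(u,u)=0$ and $g(u,\bar u)>0$. If $f$ is holomorphic, then $f^*\eta=-iu\,dz$, so
$$f^*\omega=-g(u,u)\,dz^2,\qquad f^*g_P=g(u,\bar u)\,|dz|^2 .$$
Hence *a holomorphic map $f$ is a space-like isotropic immersion if and only if $\pi\circ f$ is a space-like conformal immersion.*

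**(c) Its curvature.** Let $f$ again be any smooth lift. Since $F(f^*\eta)=0$ and $dz\wedge dz=0$,
$$F(\beta)=F(f^*\eta+iu\,dz)=i\big(du+[f^*\eta,u]\big)\wedge dz=\big(i\nabla u+[d\varphi,u]\big)\wedge dz .$$
For any 1-form $\mu$ we have $\mu\wedge dz=i\,\mu(\partial_x+i\partial_y)\,dx\wedge dy$. Also $i[\bar u,u]=2[\varphi_x,\varphi_y]$. Thus
$$F(\beta)=\big(2[\varphi_x,\varphi_y]-\tau\big)\,dx\wedge dy,\qquad\text{where }\tau=(\nabla_x+i\nabla_y)u.\tag{2}$$
Since $\nabla$ is torsion-free, $\tau=\nabla_x\varphi_x+\nabla_y\varphi_y$. In particular $\tau$ is real.

Now suppose that $\varphi^*g_M=\lambda|dz|^2$ with $\lambda>0$. Applying $\partial_x+i\partial_y$ to $g(u,u)=0$ gives $g(\tau,u)=0$. As $\tau$ is real, it is orthogonal to both $\varphi_x$ and $\varphi_y$. By definition, $2\lambda\vec H_\varphi$ is the normal part of $\nabla_x\varphi_x+\nabla_y\varphi_y$. Hence $\tau=2\lambda\vec H_\varphi$. Since $\mathrm{vol}_\varphi=\lambda\,dx\wedge dy$, formula (2) says that *for every space-like conformal immersion, the curvature of $B_\varphi$ is*
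$$F_{B_\varphi}=2\big(\varphi^*[\cdot,\cdot]-\vec H_\varphi\,\mathrm{vol}_\varphi\big).\tag{3}$$

### Conclusion

*Part 1.* By (b), $\varphi$ is a space-like conformal immersion. By (a), $f$ is a parallel section of $B_\varphi$, so $B_\varphi$ is flat. Now (3) gives (H).

*Part 2.* By (H) and (3), $B_\varphi$ is flat. By (a), its local parallel sections are exactly the local holomorphic lifts of $\varphi$. By (b), these are space-like isotropic immersions. Frobenius' theorem gives the global lift and its uniqueness when $Y$ is simply connected. ∎

## 4. What the same computation gives without the hypotheses

This section is not needed for the theorem. Let $F_A$ denote the curvature of $A$, viewed as a 2-form on $M$ with values in $\operatorname{Ad}P=TM$.

**Proposition.** *Let $\alpha$ be admissible and let $A$ be any connection. Do not assume (Z), or that $\mathfrak h$ has an invariant metric. A smooth map $\varphi:Y\to M$ has a $J_P$-holomorphic lift near every point if and only if, in holomorphic coordinates,*
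$$\nabla_x\varphi_x+\nabla_y\varphi_y=F_A(\varphi_x,\varphi_y)+[\varphi_x,\varphi_y].\tag{4}$$
*These lifts are then the parallel sections of the flat connection $B_\varphi$.*

*Proof.* Formula $(*)$ and step (a) use neither $g$ nor (Z). In formula (2), the right side acquires the extra term $f^*F(\eta)$. Take real parts, using (1) and the fact that $\beta$ is real. This gives
$$F(\beta)(\partial_x,\partial_y)=F_A(\varphi_x,\varphi_y)+[\varphi_x,\varphi_y]-\nabla_x\varphi_x-\nabla_y\varphi_y .$$
The claim follows from (a) and Frobenius' theorem. ∎

Under (Z), equation (4) reads $\nabla_x\varphi_x+\nabla_y\varphi_y=2[\varphi_x,\varphi_y]$. It characterises locally the projections of all holomorphic curves in $P$, including those that are branched, non-isotropic or not space-like.

For an example where (Z) fails, let $H=S^3$ be the unit quaternions and let $M=\mathfrak h=\mathbb R^3$. Take $P=M\times S^3$ with the trivial connection and the obvious identification $TM=\operatorname{Ad}P$. Then (4) is
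$$\varphi_{xx}+\varphi_{yy}=2\,\varphi_x\times\varphi_y ,$$
which for conformal immersions says that the mean curvature is 1. A lift $(\varphi,k^{-1})$ is $J_P$-holomorphic exactly when $dk=k\,(d\varphi\circ J)$. This is the first-order equation for Lawson's conjugate cousin [GKS, Theorem 1.1], so its solvability also follows from $(*)$.
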